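# Rare region effects at first-order quantum phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classification of rare region effects by the effective dimensionality of the rare regions applies to continuous transitions. It assumes that a rare region is exponentially unlikely in its volume. We extend class B of this classification to a first-order quantum phase transition, where this assumption fails.

For a bilayer transverse-field Ising model in any dimension $d\ge3$, with random-mass disorder of arbitrarily small strength $\epsilon$, we prove that the average order parameter autocorrelation at distance $r$ from the transition is at least
$$\exp\{-C\epsilon^{-2}[(\ln t)^{1-2/d}+r^2\ln t]\}.$$
The Griffiths dynamical exponent is therefore at least of order $\epsilon^2/r^2$, and the decay at the transition is slower than any power. When the quantum fluctuations flip both layers together, we prove a matching upper bound.

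## 1. Preamble

The low-energy behavior of a disordered magnet can be governed by rare regions that are locally in the other phase. Their effects were classified in [1,2] by comparing their effective dimensionality $d_{\rm RR}$ with the lower critical dimension $d_c^-$. Quantum Ising systems belong to class B, $d_{\rm RR}=d_c^-$. Here one expects power-law Griffiths singularities, with a dynamical exponent $z'$ that diverges at the transition.

Vojta and Hoyos [3] later used optimal fluctuation theory to subdivide this class according to the Harris criterion. The divergence of $z'$ is known analytically for the chain [4] and at the percolation threshold of diluted magnets [5]. For generic transitions in $d\ge2$ it rests mainly on numerical work [6].

First-order transitions lie outside this scheme, and their pretransitional effects are listed as an open problem in [1]. In $d\le2$, disorder rounds such transitions [7,8], and activated scaling has been reported at the resulting critical points [9]. In $d\ge3$ the discontinuity can survive. We treat this case. To our knowledge, the result is the first proof of an unbounded $z'$ at arbitrarily weak uncorrelated disorder in a short-range quantum spin model with $d\ge3$.

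Several ingredients are borrowed:

- The droplet probability $\exp(-cL^{d-2})$ is familiar from heuristic work on the classical random-field Ising model [10].
- Reversing spins and disorder together is due to Ding and Zhuang [11], who use the coarse graining of [12].
- Hierarchies of blocks that tolerate isolated errors go back to Gács [13].

The new step is to show that a droplet tunnels at a rate exponentially small in its *volume*, although it contains unconditioned disorder on all smaller scales.

Section 2 defines the model and states the results. Section 3 collects three general estimates. Sections 4 and 5 prove the lower and upper bounds. Section 6 relates them to the classification and lists what remains open.

## 2. Random-mass disorder at a first-order transition

### 2.1 Bilayer transverse-field Ising model

Each site $x$ of a box $\Omega\subset\mathbb Z^d$ carries two spins. We write $\sigma_x,\tau_x$ for their Pauli $z$-matrices and $\hat\sigma_x,\hat\tau_x$ for their Pauli $x$-matrices. The Hamiltonian is
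$$H=-\sum_{\langle xy\rangle}(\sigma_x\sigma_y+\tau_x\tau_y)-\sum_x(r+\epsilon g_x)\sigma_x\tau_x-\sum_x\big[h(\hat\sigma_x+\hat\tau_x)+\gamma\hat\sigma_x\hat\tau_x\big],\tag{1}$$
with $\sigma=\tau=1$ outside $\Omega$. The $g_x$ are independent standard Gaussians, and $\mathbb E$ denotes their average.

We take $h,\gamma\ge0$ and $\kappa=2h+\gamma>0$. The ordinary transverse-field model is the case $\gamma=0$. By the Perron–Frobenius theorem, the ground state is nonnegative and almost surely unique. We call its energy $E(g)$.

Define
$$s_x=(\sigma_x-\tau_x)/2,\qquad m_x=(\sigma_x+\tau_x)/2 .$$
The order parameter of interest is the staggered magnetization $s$. It is odd under exchange of the layers, which is an exact symmetry of every sample. Since $\sigma_x\tau_x=1-2s_x^2$, the disorder is of random-mass type. Flipping all $\sigma_x$ interchanges the roles of $s$ and $m$ and reverses $r+\epsilon g$. The transition is thus expected at $r=0$, and we study the side $r\ge0$.

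The imaginary-time autocorrelation in the ground state is
$$G^\Omega_x(t)=\langle s_xe^{-t(H-E)}s_x\rangle .$$
It increases with $\Omega$ (Lemma 1). Hence $G(t)=\lim_\Omega\mathbb E\,G_x^\Omega(t)$ exists and does not depend on $x$.

### 2.2 Optimal fluctuation theory

This subsection is heuristic. A cube of side $L$ develops staggered order if the disorder in it compensates the bias $r$ and the interface energy. This requires a mean shift of about $r+2d/L$, which has probability
$$w(L)\sim\exp[-(r+2d/L)^2L^d/2\epsilon^2].$$
A tunnelling time $t\sim\exp(aL^d)$ then suggests $-\ln G(t)\sim\Xi(t)/\epsilon^2$, where
$$\Xi(t)=(\ln t)^{1-2/d}+r^2\ln t .$$

The assumed tunnelling time is the delicate point. Near the transition the shift is much smaller than $\epsilon$, so the region is as dirty as the bulk. It contains slow droplets of many sizes, which might assist its reversal.

### 2.3 Results

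**Theorem.** *Let $d\ge3$. There are constants $c_0,C_0,t_0>0$, depending only on $d$, such that the following holds for $0<\epsilon\le c_0$ and $0<\kappa\le c_0$.*

*(i) The ground state energy density has a kink at $r=0$.*

*(ii) For $0\le r\le1$ and $t\ge t_0$,*
$$G(t)\ge\exp[-C_0\,\Xi(t)/\epsilon^2].$$

*(iii) If $h=0$, there are $c_1(d,\gamma)>0$ and $t_1(d,\gamma,\epsilon)$ such that, for $0\le r\le1$ and $t\ge t_1$,*
$$G(t)\le\exp[-c_1\,\Xi(t)/\epsilon^2].$$

Part (i) is a by-product which confirms that the transition is of first order. Parts (ii) and (iii) are the main results.

Define $d/z'=\limsup_{t\to\infty}(-\ln G(t)/\ln t)$. Then
$$z'\ge\frac{d\,\epsilon^2}{C_0r^2}\quad\text{in general},\qquad z'\le\frac{d\,\epsilon^2}{c_1r^2}\quad\text{for }h=0.\tag{2}$$
In particular, the average local susceptibility $2\int_0^\infty G(t)\,dt$ is infinite for $0\le r<\epsilon/\sqrt{C_0}$.

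Below, $c$ and $C$ denote positive constants that depend only on $d$. For a finite set $A$ of sites, $\partial A$ is the set of bonds with exactly one end in $A$. We often use the isoperimetric inequality $|\partial A|\ge2d|A|^{1-1/d}$.

## 3. Quenched disorder effects

### 3.1 Isolating a rare region

The following argument uses Ginibre's duplicated variables [14]. Similar monotonicity is known for the Ashkin–Teller model [15].

**Lemma 1.** *If $x\in B\subset\Omega$, then $G_x^B(t)\le G^\Omega_x(t)$.*

*Proof.* By continuity, it suffices to treat $h>0$, positive temperature and a finite Trotter step $\delta$. Time bonds carry weights $w_0,w_1,w_2$ for zero, one and two flips:
$$w_{0,2}=\tfrac12\big(e^{\delta\gamma}\cosh2\delta h\pm e^{-\delta\gamma}\big),\qquad w_1=\tfrac12e^{\delta\gamma}\sinh2\delta h .$$
Since $w_0\ge w_2$ and $w_0w_2\ge w_1^2$, every space or time bond has a weight proportional to
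$$\exp[2K(ss'+mm')+K'\sigma\tau\sigma'\tau'],\qquad K,K'\ge0 .$$

Let $\mathcal D$ be the set of space-time points where $\sigma\ne\tau$. Given $\mathcal D$, the spins $s$ on $\mathcal D$ and the spins $m$ on its complement form two independent Ising ferromagnets. Given the rest of $\mathcal D$, the odds that $v\in\mathcal D$ equal a fixed factor times
$$\exp\Big(-2\sum_wK'_{vw}\sigma_w\tau_w\Big)\,\frac{\langle\cosh\sum_w2K_{vw}s_w\rangle_{\mathcal D\setminus v}}{\langle\cosh\sum_w2K_{vw}m_w\rangle_{\mathcal D^c\setminus v}} .$$

By the Griffiths inequalities, these odds increase with $\mathcal D$. They decrease when the spins outside $B$ are frozen to $m=1$. Holley's theorem [16] says that such an ordering of single-site conditional probabilities implies stochastic domination. Freezing therefore makes $\mathcal D$ stochastically smaller. The conditional expectation $\langle s_vs_w\rangle_{\mathcal D}$ increases with $\mathcal D$, and the lemma follows. ∎

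### 3.2 Energy fluctuations

Let $g^A$ be the disorder with its sign reversed on $A$, and put $X_A=E(g^A)-E(g)$. As in [11],
$$\mathbb P(|X_A-X_{A'}|>y)\le2\exp\big(-y^2/8\epsilon^2|A\triangle A'|\big).\tag{3}$$
Indeed, $X_A-X_{A'}$ has the law of $X_{A\triangle A'}$. Given the disorder elsewhere, the latter is an odd function of the disorder on $A\triangle A'$, with Lipschitz constant $2\epsilon|A\triangle A'|^{1/2}$. Gaussian concentration gives (3).

We must control sets whose boundary has many components. Fix a cube $Q$ of side $2^k$ and subdivide it dyadically. For a set $W$ of bonds, let $N_i(W)$ be the number of dyadic cubes of side $2^i$ that contain an end of a bond of $W$. Define
$$\|W\|=\sum_{i=0}^k(i+1)^3N_i(W).$$
This quantity is monotone and subadditive, and $|\partial A|\le2d\|\partial A\|$ for $A\subset Q$.

**Lemma 2.** *At most $e^{Cn}$ sets $A\subset Q$ satisfy $\|\partial A\|\le n$. With probability at least $1-2e^{-y^2}$, all such sets with $|A|\le V$ obey*
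$$|X_A|\le C\epsilon\,(n+y\sqrt V).$$

*Proof.* Let $A^{(i)}$ be the union of the dyadic cubes of side $2^i$ that are more than half filled by $A$. As in [12], we apply the relative isoperimetric inequality to single cubes and to pairs of adjacent cubes. This gives two facts:

- $|A\triangle A^{(i)}|\le C2^in$.
- The surface of $A^{(i)}$ consists of at most $Cn2^{-i(d-1)}$ faces, each belonging to a cube met by $\partial A$.

We count the possible $A^{(i)}$ in two steps. Put $i'=\min(k,\,i+\lceil2^{i/2}\rceil)$.

First we specify the cubes of side $2^{i'}$ met by $\partial A$. If $i'=k$, there is nothing to specify. Otherwise we descend the dyadic tree, at an entropy cost of at most
$$C\sum_{j\ge i'}N_j(\partial A)\le Cn(i'+1)^{-3}\le Cn2^{-3i/2}.$$

Next we choose the faces among at most $Cn2^{d(i'-i)}$ candidates. The entropy is at most $Cn2^{-i(d-1)}2^{i/2}$. This is again at most $Cn2^{-3i/2}$, because $d\ge3$.

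The case $i=0$ proves the first claim. In the metric $|A\triangle A'|^{1/2}$, the family is covered by $\exp(Cn2^{-3i/2})$ balls of radius $C(2^in)^{1/2}$. Its entropy integral is therefore at most $Cn\sum_i2^{-i/4}$.

Dudley's inequality [17] states that, under (3), the oscillation of $X$ exceeds $C\epsilon(\text{entropy integral}+y\cdot\text{diameter})$ with probability at most $2e^{-y^2}$. Since $X_\emptyset=0$, the second claim follows. ∎

Now take $V=n^{3/2}$, which is no restriction by isoperimetry, and $y=y_0n^{1/4}$. Sum over dyadic $n$. For any given $\eta=\eta(d)>0$, a large $y_0$ shows that with probability at least $1-\eta$,
$$|X_A|\le C\epsilon\|\partial A\|\qquad\text{for all }A\subset Q.\tag{4}$$

### 3.3 Contours and histories

From now until the end of section 4, $\Omega=Q=B$ is a cube of large side $\ell=2^k$, and $r=-u\le0$.

A bond is *broken* in a layer if its two spins differ. The broken bonds form the set $\partial D$, where $D$ is the set of minus spins of that layer. *Contours* are the connected components of $\partial D$, two bonds being adjacent if their dual plaquettes touch. Any union of contours is the boundary of a unique subset of $B$.

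For $W\subset\partial D$, let $A(W)$ be the set bounded by all contours that meet $W$. Then
$$\|\partial A(W)\|\le C\big(|\partial A(W)|+\|W\|\big).\tag{5}$$
To see this, fix the scale $2^i$. A contour with $p\ge2^i$ bonds meets at most $Cp2^{-i}$ cubes. Each smaller contour stays within a bounded number of cubes of one met by $W$.

The Dyson expansion in the last term of (1) represents ground state correlations by a stationary probability measure $P$ on piecewise constant histories. We cut time into *slots* of length $\lambda$. This is a large constant chosen below, and the constants $C$ do not depend on it.

For a set $\mathcal E$ of histories in one slot, let $T_{\mathcal E}$ be its contribution to the nonnegative matrix $e^{-\lambda(H-E)}$. The joint probability of events in different slots is at most the product of the operator norms of their matrices.

**Lemma 3.** *Let $A,A',F\subset B$ and $n=|\partial A|+|\partial A'|$. Let $\mathcal E$ be the event that $\partial A$ is broken in layer $\sigma$ and $\partial A'$ in layer $\tau$ at the start of the slot, and that every site of $F$ jumps during the slot. If $\kappa\le e^{-(16d+3)\lambda}$, then*
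$$\|T_{\mathcal E}\|_{\rm op}\le4^n\exp\big\{-\lambda\big[2n+2|F|-2u|A\triangle A'|-|X_{A\triangle A'}|\big]\big\}.$$

*Proof.* Among the sites of $F$ and the ends of $\partial A\cup\partial A'$, let $Z$ be the set of those that jump. Then $Z\supset F$, and there are at most $4^n$ possibilities for $Z$.

Fix $Z$. Throughout the slot, reverse $\sigma$ on $A$ and $\tau$ on $A'$, and replace $g$ by $g^{A\triangle A'}$. The jumps and the disorder term are unchanged. All but at most $4d|Z|$ of the $n$ bonds stay broken in the original history. So at all times the diagonal energy drops by at least
$$2n-16d|Z|-2u|A\triangle A'|.$$
The ground state energy changes by $X_{A\triangle A'}$.

In the transformed system we retain only the condition that each site of $Z$ jumps. Dividing the jump amplitudes on $Z$ by $\kappa$ multiplies the weight of every such history by at least $\kappa^{-|Z|}$. It lowers the ground state energy by at most $|Z|$. These histories therefore contribute a norm of at most $(\kappa e^\lambda)^{|Z|}$.

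Finally, $(\kappa e^{(16d+1)\lambda})^{|Z|}\le e^{-2\lambda|F|}$. ∎

## 4. Tunnelling of a single rare region

We first fix the shift $u$. On $[0,1]^2$, consider the ratio
$$R(a,a')=\frac{\min(a+a',\,2-a-a')}{a^{1-1/d}+a'^{\,1-1/d}},\qquad R(0,0)=0.$$
It is continuous, and it is smaller than one except at $(1,0)$ and $(0,1)$. Hence there is $\alpha=\alpha(d)\in(0,1/4)$ with
$$R(a,a')\le1-2\alpha\qquad\text{for }|a-a'|\le0.9.\tag{6}$$
We put
$$u=2d(1+\alpha)/\ell,\qquad\eta=\alpha/60 .$$
In sections 4.2 and 4.3, the disorder is fixed and satisfies (4).

### 4.1 Blocks and defects

Let $b_j=2^{j+j_0}$, with $j_0=j_0(d)$ so large that $\sum_{j\ge1}b_j^{1-d}\le\eta$. Put $L_0=1$ and $L_j=b_jL_{j-1}$. A *$j$-block* is a dyadic cube of side $L_j$. Its *children* are the $(j-1)$-blocks inside it.

The top level $J$ is the largest one with $L_J\le\ell^{1/(2d)}$. Then $\ln L_{j+1}\le C(j+1)^2$ and $k\le C(J+1)^2$. If $M_j(W)$ is the number of $j$-blocks met by $W$, it follows that
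$$\|W\|\le C\sum_{j=0}^J(j+1)^8M_j(W).\tag{7}$$

Consider one layer. The *sign* of a site is its spin. A larger block has sign $\pm$ if all its children, with at most one exception, have sign $\pm$. Otherwise it is *unsigned*.

The *core* of a site is the site itself. The core of a signed block is the union of the cores of its children of the same sign. A core fills a fraction at least $1-\eta$ of its block and of each face. Cores of adjacent blocks therefore touch. By induction, every core is a connected set of equal spins.

A *$j$-defect* is either an unsigned $j$-block or a pair of adjacent $j$-blocks of opposite signs.

**Lemma 4.** *Every $j$-defect contains a set of $2^j$ broken bonds, called its witness, that meets at most $2^{j-i+1}$ blocks of each level $i\le j$.*

*Proof.* A $0$-defect is a broken bond. It suffices to find two disjoint $(j-1)$-defects inside each $j$-defect.

For a pair of blocks, at least four pairs of children face each other, and all but two of these pairs have opposite signs.

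For an unsigned block, there are three cases.

- If at least two children are unsigned, we take two of them.
- If exactly one child is unsigned, both signs occur among the others. These form a connected set, so two adjacent ones have opposite signs. We take this pair and the unsigned child.
- If no child is unsigned, each sign occurs at least twice. The grid of children is 2-connected, so Menger's theorem gives two disjoint paths between the two sign classes. Each path contains an opposite pair. ∎

### 4.2 Wells and barrier

Let $A$ and $A'$ be the sets bounded by all contours with at least $L_J$ bonds in layers $\sigma$ and $\tau$, respectively. Put $a=|A|/|B|$ and $a'=|A'|/|B|$. We have
$$N_i(\partial A)\le C|\partial A|\,(2^{-i}+L_J^{-1}).$$
Since $k^4\le CL_J$, this gives $\|\partial A\|\le C|\partial A|$, and likewise for $A'$.

A configuration is *regular* if, in each layer, at most a fraction $\eta$ of the $J$-blocks are unsigned. The core of a $J$-block is connected and spans the block, so no contour with fewer than $L_J$ bonds encloses any part of it. In a regular configuration, $A$ and $A'$ thus differ from the two sets of minus spins on at most $2\eta|B|$ sites each.

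We define three wells, each consisting of regular configurations:
$$\mathcal W_+:\ a'-a>0.9,\qquad\mathcal W_-:\ a-a'>0.9,\qquad\mathcal W_0:\ a+a'<\eta .$$
All other configurations form the *barrier*. The total order parameter $S=\sum_xs_x$ satisfies $\pm S\ge0.8|B|$ on $\mathcal W_\pm$. On $\mathcal W_0$, the layers differ on at most $5\eta|B|$ sites.

**Lemma 5.** *The event that a slot starts in the barrier has operator norm at most $e^{-c\ell^{d-1}}$.*

*Proof.* To each barrier configuration we assign two sets $A_1,A_2$ whose boundaries are broken in layers $\sigma$ and $\tau$, respectively. With $n=|\partial A_1|+|\partial A_2|$, they will satisfy
$$n\ge c\ell^{d-1},\qquad\|\partial A_1\|+\|\partial A_2\|\le Cn,\qquad u|A_1\triangle A_2|\le(1-\alpha)n.\tag{8}$$

For a regular configuration, we take $A$ and $A'$. We have
$$n\ge2d\ell^{d-1}\big(a^{1-1/d}+a'^{\,1-1/d}\big),\qquad|A\triangle A'|\le|B|\min(a+a',\,2-a-a').$$
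So (8) follows from (6) and $a+a'\ge\eta$.

Otherwise, one layer has more than $\eta(\ell/L_J)^d\ge\eta\ell^{d-1/2}$ unsigned $J$-blocks. Let $W$ be the union of their witnesses. Lemma 4 and (7) give $\|W\|\le C|W|$. We take $A(W)$ in that layer and the empty set in the other. Now (8) follows from (5) and $u|B|\le C\ell^{d-1}$.

By Lemma 2, at most $e^{Cn}$ pairs have a given $n$. By Lemma 3, (4) and (8), each contributes at most $4^ne^{-\lambda(2\alpha-C\epsilon)n}$. For small $\epsilon$ and large $\lambda$, the sum over $n\ge c\ell^{d-1}$ obeys the stated bound. ∎

If $u$ is replaced by $0$, the last condition in (8) is void. In that case the lemma remains true with $\mathcal W_\pm$ included in the barrier.

### 4.3 Fast reversals

Lemma 5 makes slow passages between the wells costly. We now treat fast ones. Time is measured in slots.

**Lemma 6.** *There is $\theta=\theta(d)>0$ such that, for $N\le\theta\ell$, the probability of being in $\mathcal W_+$ at time $0$ and in $\mathcal W_0\cup\mathcal W_-$ at time $N$ is at most $e^{-|B|}$.*

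*Proof.* We look only at layer $\tau$. At time $0$ we have $a'>0.9$, and at time $N$ we have $a'<0.1$. Both configurations are regular. So at least three quarters of the $J$-blocks have opposite signs at these two times.

*Step 1: decomposition.* A block *reverses* on an integer time interval if it has opposite signs at the two ends and is unsigned at all interior points. A block that has opposite signs at two times reverses on some interval between them. If a block reverses on $I$, all but at most two of its children reverse on subintervals of $I$.

Choose a reversal interval for each of the $J$-blocks above, and proceed recursively. Call a $j$-block *slow* if its interval has at least
$$T_j=2^{-j}L_j^d$$
interior points. At a slow block we stop. At any other block we pass to its reversing children and choose their intervals inside that of the parent.

Sites are always signed, so a site that is reached reverses within one slot. The procedure thus ends with disjoint slow blocks and single sites. Their total volume is at least $\frac34(1-2\eta)|B|\ge|B|/2$.

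Let $F_\nu$ be the set of these sites whose interval is slot $\nu$. For each slow $j$-block, take a witness at each of the first $T_j$ interior points of its interval. Let $W_\nu$ be the union of the witnesses taken at time $\nu$. A slow block contributes $2^jT_j=L_j^d$ bonds in total, so
$$\sum_\nu\big(|W_\nu|+|F_\nu|\big)\ge|B|/2.\tag{9}$$

*Step 2: the witnesses are localized.* An $i$-block met by $W_\nu$ is of one of two kinds.

- It may lie in a slow $j$-block with $j\ge i$. By Lemma 4, that slow block accounts for at most $2^{j-i+1}T_j=2^{1-i}L_j^d$ such incidences, summed over $\nu$.
- It may strictly contain a slow block. Then it is not slow, and $\nu$ lies in its interval. This happens for at most $T_i+1$ values of $\nu$.

Hence $\sum_\nu M_i(W_\nu)\le C2^{-i}|B|$. By (7), $\sum_\nu\|W_\nu\|\le C|B|$.

Put $A_\nu=A(W_\nu)$ and $n=\sum_\nu|\partial A_\nu|$. By (5),
$$\sum_\nu\|\partial A_\nu\|\le C(n+|B|).\tag{10}$$

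*Step 3: entropy.* The sequence $(F_\nu)$ is determined by the blocks reached and their intervals. Given the interval of its parent, a $j$-block with $j<J$ has at most $CT_{j+1}^2$ possibilities. A $J$-block has at most $C\ell^2$. The logarithm of the number of sequences $(F_\nu)$ is therefore at most
$$C|B|\sum_j(j+1)^2L_j^{-d}\le C|B| .$$
By Lemma 2 and (10), at most $e^{C(n+|B|)}$ sequences $(A_\nu)$ have a given $n$.

*Step 4: energy.* We apply Lemma 3 in each slot. The sum of the brackets in the exponents is bounded using three facts:

- By (9), $2n+2\sum_\nu|F_\nu|\ge(n+|B|)/2$.
- By (4) and (10), $\sum_\nu|X_{A_\nu}|\le C\epsilon(n+|B|)$.
- The bias contributes at most $2u|B|N\le C\theta|B|$.

For small $\epsilon$ and $\theta$, each pair of sequences thus has probability at most $4^ne^{-\lambda(n+|B|)/4}$. For large $\lambda$, the sum over all sequences and all $n$ is at most $e^{-|B|}$. ∎

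We now fix $\lambda$ as required in Lemmas 5 and 6, and then $c_0$ so that Lemma 3 applies.

A passage from $\mathcal W_+$ to another well either takes at most $\theta\ell$ slots, or contains $\lfloor\theta\ell\rfloor$ consecutive slots that start in the barrier. The same holds for $\mathcal W_-$. Summing over the starting slot and the duration gives, for $t\ge\lambda$,
$$P(\text{a passage from }\mathcal W_\pm\text{ to another well occurs in }[0,t])\le Ct\,\ell\,e^{-c\ell^d}.\tag{11}$$
Here histories are observed at slot boundaries.

### 4.4 Proof of parts (i) and (ii)

We must show that the wells $\mathcal W_\pm$ are occupied. For $r=-v$, write
$$\bar E(v)=\mathbb E\,E,\qquad q_v=|B|^{-1}\,\mathbb E\sum_x\langle\sigma_x\tau_x\rangle .$$
The variational principle gives
$$\bar E(-u)\le\bar E(0)-u|B|q_0,\qquad\bar E(0)\le\bar E(u)-u|B|q_u .$$
Reversing $\sigma$ and $g$ on all of $B$ shows that $\bar E(u)\le\bar E(-u)+2|\partial B|$. Combining these three inequalities,
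$$q_0+q_u\le\frac{2|\partial B|}{u|B|}=\frac2{1+\alpha}\le2-\alpha.\tag{12}$$

At $r=-u$, let $p$ be the joint probability that (4) holds and the configuration lies in $\mathcal W_+\cup\mathcal W_-$. On $\mathcal W_0$, the spatial mean of $\sigma\tau$ is at least $1-10\eta$. Condition (4) fails with probability at most $\eta$. When it holds, the barrier has probability at most $\eta$ by Lemma 5. Therefore
$$q_u\ge1-14\eta-2p,\qquad q_0\ge1-14\eta,\tag{13}$$
where the second bound uses the remark after Lemma 5. Together with (12), this yields $p\ge\alpha/4$.

The limiting energy density $e(r)$ does not depend on boundary conditions, so it is even in $r$. By (13) and the variational principle,
$$e(r)\le e(0)-(1-14\eta)|r| .$$
This proves (i).

Next, let
$$Y=|B|^{-2}\langle Se^{-t(H-E)}S\rangle\in[0,1].$$
Take $t$ to be a multiple of $\lambda$ of order $e^{c\ell^d}$, with $c$ so small that (11) tends to zero. Under (4), Lemma 5 and (11) give
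$$Y\ge0.64\,P(\mathcal W_+\cup\mathcal W_-)-5\eta-o(1).$$
Thus $\mathbb E\,Y\ge\alpha/20$ at $r=-u$, for large $\ell$. Since $Y$ decreases with $t$, this also holds at all earlier times.

Changing the mean interlayer coupling from $r$ to $-u$ is a Gaussian change of measure. Its density has second moment $\exp[(r+u)^2|B|/\epsilon^2]$. By the Cauchy–Schwarz inequality and $Y^2\le Y$, at the original value of $r$ we have
$$\mathbb E\,Y\ge(\alpha/20)^2\exp[-(r+u)^2\ell^d/\epsilon^2].$$

Positivity of the operator $e^{-t(H-E)}$ gives $Y\le|B|^{-1}\sum_xG_x^B(t)$. Lemma 1 then shows that $G(t)\ge\mathbb E\,Y$.

Given a large $t$, choose the smallest $\ell=2^k$ with $e^{c\ell^d}\ge t$. Then $\ell^d\le C\ln t$, so $(r+u)^2\ell^d\le C\,\Xi(t)$. This proves (ii). ∎

## 5. The upper bound

We now prove (iii). Let $h=0$ and $r\ge0$, and let $\Omega$ be any box containing the origin.

Each $\sigma_x\tau_x$ is conserved, so the ground state has a definite set $\mathcal D=\{x:\sigma_x\ne\tau_x\}$. Up to a constant, the Hamiltonian in such a sector is that of an Ising ferromagnet in the transverse field $\gamma$. Its coupling is $0$ on $\partial\mathcal D$ and $2$ on all other bonds.

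Let $\mathcal C$ be the connected component of the origin in $\mathcal D$, and put $v=|\mathcal C|$.

### 5.1 Probability of a rare region

Assume $v\ge1$. Let $A_j$ be the set bounded by those contours of $\mathcal C$ that have at least $2^j$ bonds, and put $n_j=|\partial A_j|$. A contour with $p$ bonds encloses at most $p^2$ sites, so
$$|A_j\triangle A_{j+1}|\le2^{j+1}n_j .$$

Let $j$ be the first index with $n_j\ge4^{-j}v/16$. The earlier steps change at most $v/4$ sites in total. Such an index exists, since $A_0=\mathcal C$ and $A_j$ is eventually empty. With $A=A_j$ and $n=n_j$,
$$|A\triangle\mathcal C|\le v/4,\qquad n\ge cv^{1-1/d}.$$

We compute $\|\partial A\|$ in a cube centered at the origin whose side is the power of two in $[4v,8v)$. The sizes of the contours give the first bound below, and the connectedness of $\mathcal C$ gives the second:
$$N_i(\partial A)\le Cn(2^{-i}+2^{-j}),\qquad N_i(\partial A)\le Cv2^{-i}\le Cn4^j2^{-i}.$$
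Using the first for $i\le4j$ and the second for $i>4j$, we obtain $\|\partial A\|\le Cn$.

Now use $\mathcal D\triangle A$ as a trial sector for the disorder $g^A$. Since $\partial A\subset\partial\mathcal D$, this switches on the $n$ bonds of $\partial A$ and changes no other bond.

By the Griffiths inequalities, a bond of strength $K$ has correlation at least $K/(K^2+4\gamma^2)^{1/2}$, the value for an isolated pair. Integrating over $0\le K\le2$, each bond lowers the energy by at least $2-2\gamma\ge1$. The bias term decreases by at least $2r(v-|A\triangle\mathcal C|)\ge rv$. Hence
$$|X_A|\ge n+rv .$$

We apply Lemma 2 with $y=c(n+rv)/(\epsilon\sqrt v)$, and sum over dyadic ranges of $v\ge V$ and $n\ge cv^{1-1/d}$. Uniformly in $\Omega$, this gives
$$\mathbb P(|\mathcal C|\ge V)\le C\exp\big[-c\,(V^{1-2/d}+r^2V)/\epsilon^2\big].\tag{14}$$

### 5.2 Energy gap

The cluster $\mathcal C$ is decoupled from the rest of the system. If $|\mathcal C|\le V$, the ratio of the smallest to the largest entry of $e^{-H_{\mathcal C}}$ is at least $\mu^V$, where $\mu=e^{-4d}\tanh\gamma$.

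Hopf's inequality [18] concerns a positive matrix for which this ratio is $\rho$. It states that all subleading eigenvalues are at most $(1-\rho)/(1+\rho)$ times the leading one in modulus. The gap of $H_{\mathcal C}$ is therefore at least $\mu^V$.

Since $\langle s_0\rangle=0$, we obtain $G_0^\Omega(t)\le\exp(-t\mu^V)$ whenever $|\mathcal C|\le V$. With $V=\ln t/(2\ln\mu^{-1})$, equation (14) gives
$$G(t)\le e^{-\sqrt t}+C\exp\big[-c\,(V^{1-2/d}+r^2V)/\epsilon^2\big].$$
This proves (iii). ∎

## 6. Discussion and conclusions

### 6.1 Summary: an extended classification

The table places the result next to the two subclasses of class B proposed in [3].

| Transition | Rare region probability | $z'$ near the transition | Status |
|---|---|---|---|
| Continuous, Harris criterion fulfilled | $e^{-cV}$ | saturates | optimal fluctuation theory [3] |
| Continuous, Harris criterion violated | $e^{-cV}$ | expected to diverge | analytic in $d=1$, numerical in $d\ge2$ |
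| First order, $d\ge3$, model (1) | $e^{-c(V^{1-2/d}+r^2V)/\epsilon^2}$ | $\epsilon^2/r^2$ | lower bound proved; sharp for $h=0$ |

The first two rows refer to systems below the upper critical dimension.

The exponent $2$ in (2) does not depend on $d$. It is what the saddle point formula of [3] formally gives when the tunnelling action per site stays finite at the transition. That formula has no counterpart of the interface term, which controls the transition point itself. There, for $h=0$,
$$-\ln G(t)\asymp(\ln t)^{1-2/d}.$$
This decay is slower than any power of $t$, but faster than the power of $\ln t$ found at infinite-randomness critical points. It does not occur in the classification of [1].

### 6.2 Conclusions

Arbitrarily weak disorder can leave a quantum phase transition discontinuous and still produce Griffiths singularities of unbounded strength next to it. In model (1), the average local susceptibility diverges over a range of $r$ at least proportional to $\epsilon$.

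The result has three limitations.

1. For $h>0$ we have proved only the lower bound. We expect (iii) to hold there too, but we have not shown that $z'$ is finite for $r>0$, nor excluded weak staggered order.
2. The proof uses the statistical symmetry between the two phases.
3. The divergence of $z'$ at generic *continuous* transitions in $d\ge2$ is not settled here.

## References

[1] T. Vojta, J. Phys. A **39**, R143 (2006).

[2] T. Vojta and J. Schmalian, Phys. Rev. B **72**, 045438 (2005).

[3] T. Vojta and J. A. Hoyos, Phys. Rev. Lett. **112**, 075702 (2014).

[4] D. S. Fisher, Phys. Rev. B **51**, 6411 (1995).

[5] T. Senthil and S. Sachdev, Phys. Rev. Lett. **77**, 5292 (1996).

[6] O. Motrunich, S.-C. Mau, D. A. Huse and D. S. Fisher, Phys. Rev. B **61**, 1160 (2000); I. A. Kovács and F. Iglói, Phys. Rev. B **83**, 174207 (2011).

[7] Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975); Y. Imry and M. Wortis, Phys. Rev. B **19**, 3580 (1979).

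[8] M. Aizenman and J. Wehr, Phys. Rev. Lett. **62**, 2503 (1989); R. L. Greenblatt, M. Aizenman and J. L. Lebowitz, Phys. Rev. Lett. **103**, 197201 (2009).

[9] A. Bellafard and S. Chakravarty, arXiv:1405.7408.

[10] D. A. Huse and D. S. Fisher, Phys. Rev. B **35**, 6841 (1987); V. S. Dotsenko, arXiv:cond-mat/0603713.

[11] J. Ding and Z. Zhuang, *Long range order for random field Ising and Potts models*, arXiv:2110.04531.

[12] J. Chalker, J. Phys. C **16**, 6615 (1983); D. S. Fisher, J. Fröhlich and T. Spencer, J. Stat. Phys. **34**, 863 (1984).

[13] P. Gács, J. Comput. Syst. Sci. **32**, 15 (1986).

[14] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[15] C.-E. Pfister and Y. Velenik, J. Stat. Phys. **88**, 1295 (1997).

[16] R. Holley, Commun. Math. Phys. **36**, 227 (1974).

[17] R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018), Theorem 8.1.6.

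[18] E. Hopf, J. Math. Mech. **12**, 683 (1963).
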